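# Spectral instability of coverings: a uniform criterion, a converse, and the exact exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballmann and Mondal proved that a finite Riemannian covering has a new eigenvalue below $\lambda$ if a nodal domain of a $\lambda$-eigenfunction has disconnected preimage. We replace disconnectedness by lack of expansion and obtain a gap independent of the covering. For free and orientable surface fundamental groups we also prove a converse: outside an event of probability $O(n^{-K})$, with $K$ arbitrary, instability of a degree $n$ covering is caused by one of finitely many subgroups having a fixed point. This determines the order of the proportion of $[0,\lambda]$-unstable coverings, for all but finitely many $\lambda$ below the essential spectrum. The main new tool is a concentration theorem for random permutation actions of surface groups.

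## 1. Introduction

Let $M$ be a complete connected Riemannian manifold with fundamental group $\Gamma$ and universal cover $\tilde M$. For $H\le\Gamma$ put $M_H=H\backslash\tilde M$. Write $\lambda_0$ and $\lambda_{\rm ess}$ for the bottoms of the spectrum and the essential spectrum. Let $N_M(\lambda)$ and $N_M(\lambda-)$ count eigenvalues in $[0,\lambda]$ and $[0,\lambda)$.

A degree $n$ covering $p:M'\to M$ with a labelled fibre, possibly disconnected, corresponds to a right action $\phi\in\mathrm{Hom}(\Gamma,S_n)$ on $[n]=\{1,\dots,n\}$. A function on $M'$ is *new* if it sums to zero on every fibre. Let $\lambda^{\rm new}$ be the bottom of the spectrum on new functions. For $\lambda<\lambda_{\rm ess}(M)$, the covering is $[0,\lambda]$-unstable in the sense of [BM] exactly when $\lambda^{\rm new}\le\lambda$.

Our probabilistic results assume:

> (∗) $\Gamma$ is free of finite rank $\ge2$, or is the fundamental group of a closed orientable surface of genus $g\ge2$.

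Then $\mathbb P$ denotes the uniform measure on $\mathrm{Hom}(\Gamma,S_n)$.

### Previous results

The main theorem of Ballmann and Mondal [BM, Theorem A] concerns a nodal domain $U$ of a $\lambda$-eigenfunction, with $\lambda<\lambda_{\rm ess}(M)$. If $p^{-1}(U)$ has $j$ components, then
$$N_{M'}(\lambda-)\ge N_M(\lambda-)+j-1.\tag{1}$$
For surfaces they deduce $u(2n)\ge a(n)/(2n-1)$. Here $a(n)$ counts connected pointed coverings of degree $n$, and $u(n)$ counts the $[0,\lambda_1(M)]$-unstable ones. This gives a superexponentially small proportion. Hatcher and Petri [HP] have further criteria for double covers.

In the other direction, assume (∗), Ricci curvature bounded below, and $\lambda<\min(\lambda_0(\tilde M),\lambda_{\rm ess}(M))$. Then $\mathbb P(\lambda^{\rm new}\le\lambda)\to0$. This is due to Ballmann, Mondal and Polymerakis [BMP], following [HM, HMN], and rests on strong convergence [BC, MPvH]. To my knowledge, the quantitative versions for surfaces [MPvH, HMT] give no bound better than $O(1/n)$.

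Exact exponents were known for regular graphs. Friedman [Fr] identified the relevant obstructions, called tangles. Friedman and Kohler [FK] obtained matching bounds at the spectral edge for regular Ramanujan base graphs. Chen, Garza-Vargas, Tropp and van Handel [CGTV] found all the exponents for a bouquet of circles. Their proof uses higher-order word asymptotics in free groups, whose analogue for surface groups is posed as a problem in [MP].

### New results

Let $\Gamma_U$ be the image of $\pi_1(U)$ in $\Gamma$, with base point in $U$.

**Theorem 1.** *Let $U$ be a nodal domain of an eigenfunction with eigenvalue $\lambda\in(\lambda_0(M),\lambda_{\rm ess}(M))$. Then $\lambda_0(M_{\Gamma_U})<\lambda$. Moreover, there are $\delta,\varepsilon>0$ and a finite set $\Sigma\subset\Gamma_U$ with the following property. For every finite covering, if the form*
$$q(v)=\sum_{\gamma\in\Sigma}\sum_{i\in[n]}|v(i\gamma)-v(i)|^2$$
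*on $\ell^2([n])$ has $m$ eigenvalues $\le\varepsilon$, then*
$$N_{M'}(\lambda-\delta)\ge N_M(\lambda-\delta)+m-1.$$

The components of $p^{-1}(U)$ correspond to the $\Gamma_U$-orbits. Hence $m\ge j$, and Theorem 1 contains (1). It shows that in stable coverings the action of $\Gamma_U$ must be uniformly expanding, where (1) gives transitivity.

The group $\Gamma_U$ is one example of a subgroup $H$ with $\lambda_0(M_H)<\lambda$. Allowing all such subgroups gives a criterion with a converse.

**Theorem 2.** *Let $0\le\lambda<\lambda'<\lambda_{\rm ess}(M)$.*

*(a) If $\lambda_0(M_H)<\lambda'$, then $\lambda^{\rm new}<\lambda'$ for every covering of sufficiently large degree in which $H$ fixes a point of $[n]$.*

*(b) Assume (∗). For every $K$ there is a finite set $\mathcal H$ of finitely generated subgroups, each with $\lambda_0(M_H)<\lambda'$, such that*
$$\mathbb P\big(\lambda^{\rm new}\le\lambda\text{ and no }H\in\mathcal H\text{ fixes a point}\big)=O(n^{-K}).$$

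Under (∗), every finitely generated subgroup is free or a surface group, so it has an Euler characteristic. Put
$$\Lambda_j=\inf\{\lambda_0(M_H):H\le\Gamma\text{ finitely generated},\ \chi(H)\ge-j\}.$$
Amenable coverings preserve $\lambda_0$ [BMaP, Theorem 1.2], so
$$\lambda_0(\tilde M)=\Lambda_0\ge\Lambda_1\ge\dots\ge\Lambda_{|\chi(\Gamma)|}=\lambda_0(M).$$

**Theorem 3.** *Assume (∗). If $1\le j\le|\chi(\Gamma)|$ and $\Lambda_j<\lambda<\min(\Lambda_{j-1},\lambda_{\rm ess}(M))$, then*
$$\mathbb P(\lambda^{\rm new}\le\lambda)\asymp n^{-j}\qquad(n\to\infty).$$
*If $j<|\chi(\Gamma)|$, the same holds among connected coverings.*

No curvature assumption is needed. The probability is $0$ for $\lambda<\lambda_0(M)$. For $\lambda>\Lambda_0$ it is eventually $1$, by Theorem 2(a) with $H$ trivial. Below $\lambda_{\rm ess}(M)$, the only values left undecided are therefore the finitely many $\Lambda_j$.

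**Corollary 4.** *(a) Let $M$ be a surface of finite type with $\chi(M)<0$, orientable if closed, and with $\lambda_1(M)<\lambda_{\rm ess}(M)$. Then for some $c>0$ and all large $n$,*
$$u(n)\ge c\,n^{-\lfloor|\chi(M)|/2\rfloor}a(n).$$
*If $M$ is closed hyperbolic of genus two and $\lambda_1(M)<1/4$, then $u(n)\asymp a(n)/n$.*

*(b) Let $M$ be a closed orientable hyperbolic surface of genus $g$ and systole $\ell$. If $0<\lambda<\frac14(1+2\pi(2g-3)/\ell)^{-2}$, then $\mathbb P(\lambda^{\rm new}\le\lambda)\asymp n^{2-2g}$.*

Theorem 2(b) comes from a statement about matrices. Let $x=(x_\gamma)_{\gamma\in\Gamma}$ be a finitely supported family of $d\times d$ matrices with $x_{\gamma^{-1}}=x_\gamma^*$. For a right $\Gamma$-set $\Omega$, define an operator on $\ell^2(\Omega;\mathbb C^d)$ by
$$(x_\Omega\xi)(i)=\sum_\gamma x_\gamma\xi(i\gamma).$$
Let $t(H)$ be the top of its spectrum for $\Omega=H\backslash\Gamma$. Let $t^{\rm new}$ be its largest eigenvalue on zero-sum vectors for $\Omega=[n]$.

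**Theorem 5.** *Assume (∗). For all $x$ and $\varepsilon,K>0$ there is a finite set $\mathcal H$ of finitely generated subgroups, including the trivial one, such that with probability $1-O(n^{-K})$,*
$$t^{\rm new}\le\varepsilon+\max\{t(H):H\in\mathcal H\text{ fixes a point}\}.$$

We split an eigenvector according to the size of its entries, in the spirit of Kahn and Szemerédi [FKS]. The large entries lie on a small set, which we cut into bounded pieces (§4). For the small entries, concentration of measure (§5) improves the $o(1)$ failure probability in strong convergence to $O(n^{-K})$. Both steps are easy for free groups. Most of the work concerns closed surfaces.

## 2. Sufficient conditions for instability

**Proof of Theorem 1.** Let $\Phi$ be the eigenfunction, positive on $U$. It changes sign, so $\partial U\neq\emptyset$. Hopf's lemma, applied to a small ball in $U$ touching $\partial U$, gives a boundary point where $d\Phi\ne0$. Take a coordinate ball $B$ about that point in which $\Phi$ is a coordinate, and put $D=U\cup B$. Since $B\cap U$ is a half-ball, van Kampen's theorem gives $\Gamma_D=\Gamma_U$.

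The function $\Phi1_U\in H^1_0(D)$ has Rayleigh quotient $\lambda$. It is not smooth in $D$, so it is not a minimizer. Hence some $f\in C_c^\infty(D)$ has $\|f\|=1$ and $\|\nabla f\|^2<\lambda$. As $D$ lifts to $M_{\Gamma_U}$, the first assertion follows.

We now discretize, as in [Br]. Cover $\operatorname{supp}f$ by finitely many convex balls $B_\alpha\subset D$, with a subordinate partition of unity $\theta_\alpha$ near $\operatorname{supp} f$. Join each ball to the base point by a path in $D$. Each nonempty intersection $B_\alpha\cap B_\beta$ determines an element of $\Gamma_U$. Let $\Sigma$ be the set of these elements.

A vector $v\in\ell^2([n])$ extends along the chosen paths to locally constant functions $v_\alpha$ on $p^{-1}(B_\alpha)$. On every fibre over $B_\alpha\cap B_\beta$ we have $\|v_\alpha-v_\beta\|^2\le q(v)$. Put $Tv=\sum_\alpha f\theta_\alpha v_\alpha$. Over $B_\beta$,
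$$Tv=fv_\beta+\sum_\alpha f\theta_\alpha(v_\alpha-v_\beta).$$
Thus, with $C$ independent of the covering,
$$\|Tv\|\ge\|v\|-\sqrt{q(v)},\qquad\|\nabla Tv\|\le\|\nabla f\|\,\|v\|+C\sqrt{q(v)}.$$

There is an $(m-1)$-dimensional space of zero-sum vectors on which $q(v)\le\varepsilon\|v\|^2$. For small $\varepsilon$ and $\delta$, the map $T$ sends it injectively to new functions of Rayleigh quotient at most $\lambda-\delta$. The min-max principle finishes the proof. ∎

We next use the pushdown of [BMaP]. For a Riemannian covering $N\to N'$ and $f\in C^\infty_c(N)$, put $F(y)=(\sum_{z\mapsto y}f(z)^2)^{1/2}$. This function is Lipschitz, $\|F\|=\|f\|$, and $\|\nabla F\|\le\|\nabla f\|$ by Cauchy–Schwarz. In particular, $H\le H'$ implies $\lambda_0(M_{H'})\le\lambda_0(M_H)$.

**Proof of Theorem 2(a).** Choose $f\in C_c^\infty(M_H)$ with $\|f\|=1$ and $\|\nabla f\|^2<\lambda'$. For some $k$, its support meets every fibre over $M$ in at most $k$ points.

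If $H$ fixes a point, then $M_H$ covers a component of $M'$. The pushdown $F$ is nonzero at no more than $k$ points of each fibre of $p$. Its projection onto functions pulled back from $M$ therefore has squared norm at most $k/n$. Its new part has Rayleigh quotient at most $\|\nabla f\|^2/(1-k/n)$, which is less than $\lambda'$ for large $n$. ∎

## 3. Random actions

Assume (∗) from now on. Fix free generators, or the standard surface presentation with relator
$$R=w\,aba^{-1}b^{-1},$$
where $w$ is the product of the other $g-1$ commutators.

The Schreier graph $X_\phi$ has an edge $i\to is$ labelled $s$ for each $i\in[n]$ and each generator $s$. Let $\operatorname{dist}(\phi,\phi')$ be the number of edges of $X_\phi$ that are not in $X_{\phi'}$. Constants $C$ may change from line to line, $n$ is large, and
$$Q=\exp\big((\log n)^{1/3}\big).$$
Theorem 5 rests on two propositions.

**Proposition 6.** *For all $\delta,K>0$ there is $k$ such that the following holds with probability $1-O(n^{-K})$. For every $A\subset[n]$ with $|A|\le n/Q$, one can delete at most $\delta|A|$ edges from the subgraph induced on $A$ so that all components have at most $k$ vertices.*

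**Proposition 7.** *Let $\mathcal G\subset\mathrm{Hom}(\Gamma,S_n)$ be invariant under relabelling $[n]$, with $\mathbb P(\mathcal G)\ge1/2$. Then $\mathbb P(\operatorname{dist}(\phi,\mathcal G)>n/Q^3)=O(n^{-K})$ for every $K$.*

We use the following known results.

**(T1) Strong convergence** [BC, MPvH]; see [BMP, §1.1] for matrix coefficients. For all $x$ and $\varepsilon>0$, $\mathbb P(t^{\rm new}\le t(\{1\})+\varepsilon)\to1$.

**(T2) Subgraph counts** [PZ, Theorem 2.6], building on [MP]. Let $Y$ be a finite subgraph of the Schreier graph of some $\Gamma$-set. The closed paths in a component $Y_i$ define a subgroup $\Gamma_{Y_i}$, up to conjugacy. Put $\chi^*(Y)=\sum_i\chi(\Gamma_{Y_i})$. Let $E_n(Y)$ be the expected number of label-preserving embeddings of $Y$ in $X_\phi$. For fixed $Y$, we have $E_n(Y)\asymp n^{\chi^*(Y)}$.

**(T3) Frobenius' formula.** In the surface case, let $\mathbb P_0,\mathbb E_0$ refer to $2g$ independent uniform permutations. Let $\rho$ run over the irreducible representations of $S_n$, of dimension $d_\rho$. Then
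$$|\mathrm{Hom}(\Gamma,S_n)|=n!^{2g-1}\zeta_n,\qquad \zeta_n=\sum_\rho d_\rho^{2-2g},$$
$$\mathbb E f=\zeta_n^{-1}\sum_\rho d_\rho\,\mathbb E_0[f\operatorname{tr}\rho(R)].\tag{2}$$
A product of $h$ independent uniform commutators has density $\sum_\rho d_\rho^{1-2h}\operatorname{tr}\rho$ with respect to uniform measure. In particular, each equation $R=\sigma$ has at most $|\mathrm{Hom}(\Gamma,S_n)|$ solutions. Also $\sum_\rho d_\rho^{-1}=O(1)$ [LS], so $1\le\zeta_n\le C$.

**(T4) Maurey's martingale inequality** [Ma]. On a product of symmetric groups of total degree $N$, a function that is 1-Lipschitz for Hamming distance deviates from its mean by $t$ with probability at most $2\exp(-t^2/CN)$. Hence the expected distance to a set of measure at least $e^{-D}$, with $D\ge1$, is at most $C\sqrt{ND}$.

**(T5) Separators.** A graph of bounded degree with $k$ vertices and genus at most $h$ becomes planar after deleting $O(\sqrt{hk})$ edges [DV]. Deleting $O(k/\sqrt m)$ further edges leaves components with at most $m$ vertices [LT].

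We need a uniform version of (T2). The method, truncating (2) to a rational function, follows [MPvH].

**Lemma 8.** *In the surface case, for large $n$ and all $Y$ as in (T2) with $k\le\log^5n$ vertices,*
$$E_n(Y)\le(2k)^{Ck}n^{\chi^*(Y)}.$$

**Proof.** Identify the vertices of $Y$ with $[k]$. Then $E_n(Y)=(n)_k\,\mathbb P(Y\subset X_\phi)$, where $(n)_k$ is the falling factorial. Expand this by (2). Note that $|\chi^*(Y)|\le2gk$. Put $B=40gk$ and consider any $n\ge B^4$.

*Diagrams with more than $B$ boxes outside the first row and more than $B$ outside the first column.* After transposing if necessary, the first row has length $l\ge\sqrt n$. The subdiagram formed by this row and $B$ more boxes has at least $\binom lB$ standard tableaux. Thus $d_\rho\ge n^{B/4}$.

Let $G$ be the pointwise stabilizer of $[k]$, and decompose $\rho|_G=\bigoplus V_i$ into irreducibles. Frobenius reciprocity gives $\dim V_i\ge d_\rho n^{-k}$, so there are at most $n^k$ summands. Let $E_{ij}$, for $V_i\cong V_j$, be matrix units of the commutant. For uniform $\sigma\in G$ and any operator $X$, Schur orthogonality gives
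$$\mathbb E\,\rho(\sigma)X\rho(\sigma)^{-1}=\sum_{i,j}\frac{\operatorname{tr}(E_{ji}X)}{\dim V_i}E_{ij},\qquad
\mathbb E\operatorname{tr}(X\rho(\sigma))\,\rho(\sigma)^{-1}=\sum_{i,j}\frac{E_{ij}XE_{ji}}{\dim V_i}.$$
Apply these in turn to independent uniform $\sigma,\tau\in G$. For all $a_0,b_0\in S_n$ we get
$$\|\mathbb E\,\rho([a_0\sigma,b_0\tau])\|\le n^{4k}(n^k/d_\rho)^2.$$
Under $\mathbb P_0$ conditioned on containing $Y$, the generators are independent and their laws are $G$-invariant. Hence $|\mathbb E_0[1_Y\operatorname{tr}\rho(R)]|\le n^{6gk}d_\rho^{1-2g}$. These diagrams contribute at most $Cn^{k+6gk-B/4}\le Cn^{\chi^*(Y)}$ in absolute value to $\zeta_nE_n(Y)$.

*The remaining diagrams.* Call their contribution $F(n)$. Since $R$ is an even permutation, transposed diagrams contribute equally. So consider the at most $2^{B+1}$ shapes with at most $B$ boxes below the first row.

By the Jacobi–Trudi formula, each of their characters is a linear combination of the functions
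$$N_\pi(\sigma)=\#\{\text{injections }[t]\to[n]\text{ intertwining }\pi\text{ and }\sigma\},\qquad\pi\in S_t,\ t\le B.$$
The coefficients are independent of $n$ and have absolute sum at most $(B+1)!$. Evaluating at the identity expresses $d_\rho$ in terms of the $(n)_t$.

Put $k_1=k+4gB$. Classify the ways in which $Y$ and $t$ paths spelling $R$ can overlap. This writes $(n)_k\mathbb E_0[1_YN_\pi(R)]$ as a sum of at most $k_1^{k_1}$ terms $(n)_v/\prod_s(n)_{e_s}$, with $v,e_s\le k_1$.

Thus $F$ is a rational function with poles in $|z|\le k_1$, and $|F(z)|\le(2k)^{Ck}$ on $|z|=2k_1$. By (T2) and the first part, $z^{-\chi^*(Y)}F(z)$ is bounded at infinity. The maximum principle on $|z|\ge2k_1$ gives $|F(n)|\le(2k)^{Ck}n^{\chi^*(Y)}$. ∎

## 4. Proof of Proposition 6

In the surface case $X_\phi$ is the 1-skeleton of a covering surface, so its subgraphs are ribbon graphs. In the free case, use any fixed cyclic order of the labels at a vertex. The *genus* of a subgraph is its ribbon genus, summed over components. It is monotone under inclusion.

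By (T5), Proposition 6 follows from the next lemma, applied with a sufficiently small $\delta$.

**Lemma 9.** *For all $\delta,K>0$ there is $k_0$ such that, with probability $1-O(n^{-K})$, every connected subgraph of $X_\phi$ with $k\in[k_0,n/Q]$ vertices has genus at most $\delta k$.*

**Proof.** In the free case, there are at most $C^kk^r$ types of connected labelled graphs with $k$ vertices and cycle rank $r$. Each has $E_n(Y)\le C^kn^{1-r}$. Genus greater than $\delta k$ forces $r>2\delta k$. The sum $\sum_{k=k_0}^{n/Q}C^kn(k/n)^{2\delta k}$ is $O(n^{-K})$ for large $k_0$.

Now let $\Gamma$ be a surface group. A connected subgraph $Y$ of genus $h$ carries $2h$ loops with nondegenerate intersection matrix. So $\Gamma_Y$ has first Betti number at least $2h$, and $\chi(\Gamma_Y)\le2-2h$. There are at most $(2k)^{Ck}$ labelled graphs on $k$ vertices. By Lemma 8, the range $k\le\log^5n$ contributes at most
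$$n^2\sum_{k\ge k_0}\big((\log n)^Cn^{-2\delta}\big)^k=O(n^{-K})$$
for large $k_0$. It remains to treat $\log^5n\le k\le n/Q$.

Put $a'=wa$. The relation reads $a'b=ba$. So $a'$ and $a$ are conjugate, and $b$ is determined by the other generators together with one value on each cycle of $a'$.

**Step 1: an expansion property.** There is $\varepsilon_0>0$ such that, with probability $1-O(n^{-K})$, the permutation $a$ has at most $\log^2n$ cycles and
$$|Ba\setminus B|+|Bw\setminus B|>\varepsilon_0|B|\quad\text{whenever }\log^5n\le|B|\le n/2.\tag{3}$$

To see this, note that (2) and Cauchy–Schwarz give, for $E\subset S_n$,
$$\mathbb P(a\in E)=\zeta_n^{-1}\sum_\rho d_\rho^{2-2g}\,\mathbb E_0\big[1_E(a)(\operatorname{tr}\rho(a))^2\big]\le C\,\mathbb P_0(a\in E)^{1/2}.$$
Since $\mathbb E_02^{\#\text{cycles}(a)}=n+1$, the bound on cycles follows.

When that bound holds, there are at most $n^{\log^2n}$ choices for $b$ given the other generators. It therefore suffices to show that (3) fails with $\mathbb P_0$-probability at most $\exp(-c\log^4n)$.

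Under $\mathbb P_0$, the density of $w$ is bounded in $L^2$ by (T3). So we may assume that $w$ has at most $\log^4n$ cycles. Fix such a $w$ and a size $s\le n/2$. For small $\varepsilon_0$, at most $(n/s)^{s/8}$ subsets of $[n]$ have size at most $\varepsilon_0s$.

A set $B$ is determined by $Bw\setminus B$, $B\setminus Bw$, and the $w$-cycles contained in $B$. So at most $2^{\log^4n}(n/s)^{s/4}$ sets of size $s$ satisfy $|Bw\setminus B|\le\varepsilon_0s$. For each of them $Ba$ is a uniform $s$-set, and
$$\mathbb P_0(|Ba\setminus B|\le\varepsilon_0s)\le(n/s)^{s/4-s}.$$
The union bound is at most $\sum_{s\ge\log^5n}2^{\log^4n-s/2}$, as required.

**Step 2: enlarging the subgraph.** Suppose $\phi$ has the properties of Step 1 and contains a connected subgraph with $k$ vertices and genus greater than $\delta k$. Add one $b$-edge issuing from each cycle of $a'$. The resulting graph $Y_1$ has a vertex set $A$ with $|A|\le2k$, and at most $1+\log^2n$ components.

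Let $P$ be the set of tails of its $b$-edges. For $y\in P$, let $\ell(y)$ be the first return time to $P$ under $a'$, and let $\tau(y)$ be the return point. Associate two *arcs* to $y$:

- the path spelling $(wa)^{\ell(y)}$ from $y$ to $\tau(y)$;
- the path spelling $a^{\ell(y)}$ from $yb$ to $\tau(y)b$.

Every $a$-edge is traversed exactly once by the arcs of each kind. Let $\mathcal D$ be the bipartite multigraph whose vertices are the arcs and whose edges are the $a$-edges outside $Y_1$.

Let $B$ be the set of tails of the edges in some union of components of $\mathcal D$. If $i\in B$ and $ia\notin A$, then $ia\in B$. If also $iaw\notin A$, then $iaw\in B$. Hence $|Ba\setminus B|\le|A|$ and
$$|Bw\setminus B|\le|B\setminus Ba|+|Baw\setminus B|\le3|A|.$$
Apply (3) to $B$ or its complement. This gives $\min(|B|,n-|B|)\le Ck$.

Since $k=o(n)$, one component $\mathcal D_0$ has at least $n-Ck$ edges. Otherwise all components would have at most $Ck$ edges, and some union of them would have about $n/2$.

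Call the arcs in $\mathcal D_0$ *long* and the others *short*. Let $Y$ be the union of $Y_1$ and the short arcs. Write $\mathsf v,\mathsf e,\mathsf c$ for its numbers of vertices, edges and components, and $h$ for its genus. Then
$$\mathsf v,\mathsf e\le Ck,\qquad\mathsf c\le1+\log^2n,\qquad h>\delta k.$$
The $b$-edges of $Y$ are those of $Y_1$. The $a$-edges outside $Y$ are exactly the edges of $\mathcal D_0$. So $Y$ determines $P$, which arcs are short, and the lengths and endpoints of the short arcs.

Let $p_i$ be the number of $y\in P$ having exactly $i$ long arcs. If both arcs of $y$ are short, then together with two $b$-edges they bound a strip of $\ell(y)$ relator cells. This strip is a face of $Y$. Euler's formula gives
$$\mathsf v-\mathsf e+p_0\le2\mathsf c-2h.\tag{4}$$

**Step 3: the probability of obtaining a given $Y$.** Fix $Y$, including its position in $[n]$. We count the $\phi$ from which Step 2 can produce it.

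A generator with $l\le Ck$ prescribed edges has at most $n!(2/n)^l$ extensions. First choose the generators other than $a,b$.

Next choose $\ell(y)$ and $\tau(y)$ for the $p_2$ points with two long arcs. The lengths sum to at most $n$, so there are at most $\binom n{p_2}|P|^{p_2}\le C^kn^{p_2}$ choices. Now all $J=p_1+2p_2$ long arcs have prescribed lengths and endpoints.

Let $a$ be a uniform extension of the $a$-edges of $Y$. Call it *successful* if it comes from a $\phi$ producing $Y$ and these data. We claim that
$$\Pr(\text{success})\le(C\log n)^{3J}n^{3-J}.\tag{5}$$

Put $D=\lceil\log n\rceil$ and $N=n/(2D^2)$. For successful $a$, the long arcs can be coloured by $\{0,\dots,D-1\}$ so that:

1. at most $2J/D+3$ arcs have colour $0$;
2. every arc of positive colour is adjacent in $\mathcal D_0$ to an arc of smaller colour;
3. at least $N$ edges of $\mathcal D_0$ join two arcs of colour $0$.

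Indeed, colour by depth modulo $D$ in a rooted spanning tree of $\mathcal D_0$, shifted so that at most $J/D$ arcs have colour $0$. Recolour the root by $0$. Also recolour by $0$ a fraction $1/D$, rounded up, of each side of $\mathcal D_0$. On average a random choice of these spans at least a fraction $D^{-2}$ of the edges, so some choice gives property 3.

Fix one of the at most $D^J$ colourings satisfying property 1. We bound the probability of success together with properties 2 and 3. Process the arcs of positive colour in decreasing order of colour, revealing the unknown $a$-edges along each arc from its start. By property 2, each arc still has an unknown edge when its turn begins. By property 3, at least $N$ edges remain unknown throughout.

During a turn, follow known edges forward from the start and backward from the prescribed end. Consider the first moment at which they account for all but one of the $a$-steps of the arc. On our event such a moment occurs, because the $a$-edges of an arc are distinct. The next revealed value is then forced, and takes that value with conditional probability at most $1/N$.

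The total probability is therefore at most $D^JN^{-J+2J/D+3}$. Since $N^{1/D}\le\exp(1)$, this proves (5).

Finally, $b$ is determined. Multiply the counts and divide by $|\mathrm{Hom}(\Gamma,S_n)|\ge n!^{2g-1}$. Using $p_2-J=p_0-|P|$ and (4), the probability of obtaining $Y$ is at most
$$(\log n)^{Ck}n^{3-\mathsf e+p_0}\le(\log n)^{Ck}n^{3-\mathsf v+2\mathsf c-2h}.$$

**Step 4: summation.** A connected ribbon graph of genus $h$ can be built from a plane tree by adding $2h$ edges to obtain a graph with one face, and then adding noncrossing chords in that face. Pairing the ends of the $2h$ edges costs at most $(4h)^{2h}$. All other choices, including labels and the division into components, are exponential in the number of edges.

So there are at most $C^kk^{2h}$ types of $Y$ of genus $h$, each with at most $n^{\mathsf v}$ placements. The probability for a given $k\ge\log^5n$ is at most
$$(\log n)^{Ck}n^{5+2\log^2n}\sum_{h>\delta k}(k/n)^{2h}\le(\log n)^{Ck}Q^{-2\delta k}\le e^{-k}.$$
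Summing over $k$ completes the proof. ∎

## 5. Proof of Proposition 7

For free groups the proposition follows from (T4). For surface groups we cover almost all homomorphisms by sets parametrized by products of symmetric groups. These sets also contain branched coverings, but not too many. The use of distance labels is inspired by bijections for maps such as [Mi].

Put $r=\lfloor\sqrt{\log n}\rfloor$, $\theta=2^{-r/2}$ and $m=\lfloor10\theta n\rfloor$.

**Faces.** Let $S$ be the set of the $4g$ generators and inverses. Each $s\in S$ occurs once in the cyclic word $R$. Let $s^+$ be the next letter, and put $s^*=(s^{-1})^+$.

For any tuple $\psi\in S_n^{2g}$, a *dart* is a pair $(i,s)\in[n]\times S$. Its reverse is $(is,s^{-1})$ and its successor is $(is,s^+)$. A *face* is a cycle of the successor map. The tuple is a homomorphism exactly when all faces have length $4g$.

The reverse of $(i,s)$ lies in the face of $(i,s^*)$. In the dual graph, $(i,s)$ is a step labelled $s$ from its own face to that face.

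**Addresses.** Order words in $S$ by length and then lexicographically, and write $\preceq$ for this order. Take a homomorphism and a set of *root* faces meeting every component. The *address* of a face is the least label of a dual path from a root to it. Let $L(i,s)$ be the address of the face of $(i,s)$.

Call a function $L$ *admissible* if it arises in this way with at most $m$ roots and all addresses of length at most $r$.

The *type* of $(i,s)$ is $(u,s,u')=(L(i,s),s,L(i,s^*))$. It depends only on $L$. For admissible $L$, minimality of addresses gives
$$u'\preceq us,\qquad\text{and}\qquad u=u's^{-1}\text{ whenever }u\text{ ends in }s^{-1}.\tag{6}$$
Call a type *upward* if $u$ ends in $s^{-1}$. The reverse of the type $(u,s,u')$ is $(u',s^{-1},u)$. Upward types and their reverses are *tree types*.

Let $\Omega_L$ be the set of tuples $\psi\in S_n^{2g}$ such that:

- mutually reverse darts have mutually reverse types, so that $L$ is constant on faces;
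- every face whose address is a nonempty word has length $4g$.

It contains every homomorphism that gives rise to $L$.

The first condition amounts to choosing bijections between the darts of mutually reverse types. Let $\Pi_L$ be the set of such choices for the non-tree types only. It is a product of sets of bijections, of total degree at most $2gn$.

**Claim 1.** *Restriction $\Omega_L\to\Pi_L$ is bijective.*

Fix an element of $\Pi_L$. We pair the upward darts with their reverses in decreasing order of address length.

When we reach a nonempty address $u$, all darts with address $u$ are already paired except the upward ones. By admissibility, each letter occurs equally often among the darts with address $u$. So these darts form successor chains of length $4g$, each ending in an upward dart.

If the upward letter is $s$, the chains start at the darts $(j,s^+)$ with address $u$. The corresponding darts $(j,s^{-1})$ are exactly those of the reverse upward type, since this is true in a homomorphism giving rise to $L$. Exactly one pairing therefore closes every chain on itself. This proves the claim.

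For $\psi\in\Omega_L$ and $\psi'\in\Omega_{L'}$, call an edge of $\psi$ *common* if it is also an edge of $\psi'$ and has the same type there.

**Claim 2.** *If at most $z$ non-tree edges of $\psi$ are not common, then $\operatorname{dist}(\psi,\psi')\le(2r+1)z$.*

Suppose the $4g-1$ non-upward darts of a non-root face lie on common edges. They are then consecutive in a face of $\psi'$ with the same address, and that face has length $4g$. So the remaining edge is common too, its type being determined by (6).

Consequently, the face containing the upward dart of a non-common tree edge contains another non-common edge. That edge is either non-tree, or a tree edge one level deeper. Iterating, every non-common tree edge is crossed by the upward path from a face adjacent to a non-common non-tree edge. There are at most $2z$ such paths, each of length at most $r$.

**Claim 3.** *$\sum_{L\ \rm admissible}|\Omega_L|\le(n+1)^m|\mathrm{Hom}(\Gamma,S_n)|$.*

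Let $\psi\in\Omega_L$. By the second part of (6), the value of $L$ on a face is the label of a dual path to it from a face with empty address. By the first part and induction, it is the least such label.

Hence $L$ is determined by $\psi$ and the set $Z=\{i:L(i,s_1)\text{ is empty}\}$, where $s_1$ is the first letter of $R$. We have $|Z|\le m$, and $\psi(R)$ fixes every point outside $Z$. There are at most $(n+1)^m$ pairs $(Z,\psi(R))$. By (T3), each allows at most $|\mathrm{Hom}(\Gamma,S_n)|$ tuples. This proves the claim.

**Typical labellings.** Fix a large constant $C_1$. Call $\phi$ *regular* if at most $n^{2/3}$ points are fixed by some nontrivial element of length at most $C_1r$.

For such an element $\gamma$ and fixed $t$, the $t$-th moment of its number of fixed points is a sum of terms $E_n(Y)$. Here $Y$ runs over the possible quotients of $t$ cycles spelling $\gamma$. All have $\chi^*(Y)\le0$, so Lemma 8 bounds the moment by $r^{O(r)}=n^{o(1)}$. There are $n^{o(1)}$ elements $\gamma$. By Markov's inequality with large $t$, $\phi$ is regular with probability $1-O(n^{-K})$.

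Given a regular $\phi$, mark its faces independently with probability $\theta$. Take as roots the marked faces and all faces at dual distance greater than $r$ from every marked face. Then all addresses have length at most $r$.

The *profile* $L(i,\cdot)$ depends only on marks within distance $2r$ of the faces at $i$. For all but $n^{2/3}$ points $i$, this neighbourhood is the same as in the universal cover. For those points the profile has a law $\nu$ independent of $\phi$ and $i$.

There are $n^{o(1)}$ possible profiles, and the profile at each point is independent of those at all but $n^{o(1)}$ other points. A variance bound shows that
$$\sum_\omega\big|\#\{i:L(i,\cdot)=\omega\}-n\nu(\omega)\big|\tag{7}$$
has expectation $O(n^{2/3})$.

The tiling of the universal cover is self-dual, and its balls of radius $r$ contain at least $2^r$ faces. So the expected number of roots is at most $\theta n+(1-\theta)^{2^r}n+n^{2/3}\le2\theta n$.

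Thus every regular $\phi$ lies in $\Omega_L$ for some admissible $L$ for which (7) is at most $n^{3/4}$. Call such $L$ *typical*.

**Conclusion.** Let $\mathcal A$ be the set of regular elements of $\mathcal G$. Let $\mathcal B$ be the set of regular homomorphisms at distance greater than $n/Q^3$ from $\mathcal G$. Suppose that $\mathbb P(\mathcal B)\ge n^{-K}$.

By Claim 3, there are typical $L,L'$ such that $\mathcal A$ has density at least $n^{-K}(n+1)^{-m}$ in $\Omega_L$, and $\mathcal B$ has at least this density in $\Omega_{L'}$. Since $\mathcal B$ is invariant under relabelling, we may assume that $L$ and $L'$ have the same profile at all but $2n^{3/4}$ points.

We can couple uniform elements of $\Pi_L$ and $\Pi_{L'}$ so that all but $O(n^{3/4})$ of their edges are common. Indeed, a uniform bijection stays uniform if we rename a point. It also stays uniform if we delete a specified point on each side and match their former partners. Each operation changes at most two pairs, and $O(n^{3/4})$ operations suffice.

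By Claim 1 and (T4), the two coupled elements are within expected distance $C\sqrt{nm\log n}$ of the restrictions of $\mathcal A\cap\Omega_L$ and $\mathcal B\cap\Omega_{L'}$ respectively. Claim 2 now gives
$$\operatorname{dist}(\mathcal A,\mathcal B)\le Cr\big(n\sqrt{\theta\log n}+n^{3/4}\big)<n/Q^3.$$
This contradicts the definition of $\mathcal B$. ∎

## 6. Proof of Theorem 5

Let $r$ bound the word lengths in the support of $x$, and put $\|x\|_1=\sum\|x_\gamma\|$. Fix $T>2\|x\|_1/\varepsilon$, then a sufficiently small $\delta$, and take $k$ from Proposition 6. Let $\mathcal H$ be the finite set of subgroups generated by sets of elements of length at most $2k+r$.

By (T1), Proposition 7 applies to $\mathcal G=\{t^{\rm new}\le t(\{1\})+\varepsilon\}$. Let $\phi$ satisfy the conclusion of Proposition 6 and lie within distance $n/Q^3$ of some $\phi'\in\mathcal G$. Let $t_*$ be the maximum in Theorem 5, and let $\xi$ be a zero-sum unit vector.

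**Splitting $\xi$.** Cut $(0,\infty)$ at the points $e^{T(l+y)}$, $l\in\mathbb Z$, with $y$ uniform in $[0,1]$. Numbers $\alpha\ge\beta>0$ are separated with probability at most $T^{-1}\log(\alpha/\beta)$, and $\alpha\beta\log(\alpha/\beta)\le\alpha^2$. So for some $y$,
$$\sum_{|\xi(i)|,\,|\xi(i\gamma)|\text{ separated}}\|x_\gamma\|\,|\xi(i)|\,|\xi(i\gamma)|\le2\|x\|_1/T\le\varepsilon.$$

Split $\xi$ into blocks according to the interval containing $|\xi(i)|$. Let $\eta$ be the sum of the blocks that have a nonzero entry with $|\xi(i)|^2\le Q^2/n$. Let $\xi_1,\xi_2,\dots$ be the other blocks. Their supports contain at most $n/Q^2$ points in total, and
$$\langle x\xi,\xi\rangle\le\varepsilon+\langle x\eta,\eta\rangle+\sum_l\langle x\xi_l,\xi_l\rangle.\tag{8}$$

**Small entries.** We have $|\eta(i)|^2\le e^{2T}Q^2/n$. Replacing $\phi$ by $\phi'$ therefore changes $\langle x\eta,\eta\rangle$ by $O(1/Q)$. The projection of $\eta$ onto the constants is minus that of $\sum\xi_l$, so it has norm at most $1/Q$. Hence
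$$\langle x\eta,\eta\rangle\le(t_*+\varepsilon)\|\eta\|^2+o(1).$$

**Large entries.** Let $A$ be the support of $\xi_l$. Then $|\xi_l(i)|^2\le e^{2T}\|\xi_l\|^2/|A|$. Apply Proposition 6 to the $r$-neighbourhood of $A$, which has at most $C|A|\le n/Q$ points. Only $C\delta|A|$ terms of $\langle x\xi_l,\xi_l\rangle$ join different pieces. For small $\delta$ they contribute at most $\varepsilon\|\xi_l\|^2$.

Each piece has the form $\{i\gamma_1,\dots,i\gamma_m\}$, where all $\gamma_j$ have length at most $k$. Let $H\in\mathcal H$ be generated by the elements of length at most $2k+r$ fixing $i$. For $\gamma$ of length at most $r$,
$$i\gamma_j\gamma=i\gamma_{j'}\iff H\gamma_j\gamma=H\gamma_{j'}.$$
So the compression of $x$ to the piece is also a compression of $x_{H\backslash\Gamma}$, and is bounded above by $t(H)\le t_*$. Hence $\langle x\xi_l,\xi_l\rangle\le(t_*+\varepsilon)\|\xi_l\|^2$.

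By (8), $t^{\rm new}\le t_*+2\varepsilon+o(1)$. Replacing $\varepsilon$ by $\varepsilon/3$ proves the theorem. ∎

## 7. Back to the Laplacian

**Proof of Theorem 2(b).** Reductions of the Laplacian to matrices appear in [HM, BMP]. We use a Birman–Schwinger operator, which treats finite and infinite coverings together.

Fix $\mu\in(\lambda',\lambda_{\rm ess}(M))$. The spectral projection $P$ of $\Delta_M$ for $[0,\mu]$ has finite rank, and $\Delta_M\ge\mu(1-P)$. For compact $W\subset M$,
$$\|Pf\|^2\le2\|1_Wf\|^2+2\|P1_{M\setminus W}\|^2\|f\|^2.$$
So for large $W$, the potential $V=2\mu1_W$ makes $A=\Delta+V-\lambda'$ bounded below by a positive constant. By pushdown, the same bound holds on every covering $N$ of $M$, with $V$ lifted. Put
$$B_N=V^{1/2}A^{-1}V^{1/2},\qquad\kappa=\frac{\lambda'-\lambda}{2\mu}.$$
We need two facts.

(i) If $\lambda_0(N)\ge\lambda'$, then $A\ge V$, so $\|B_N\|\le1$.

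(ii) Let $f$ be a new eigenfunction on $M'$ with eigenvalue at most $\lambda$, and put $\xi=V^{1/2}f$. Then $\xi$ is new, and $0<\langle Af,f\rangle\le(1-\kappa)\|\xi\|^2$. Cauchy–Schwarz gives $\|\xi\|^4\le\langle B_{M'}\xi,\xi\rangle\langle Af,f\rangle$. Hence $\langle B_{M'}\xi,\xi\rangle\ge(1+\kappa)\|\xi\|^2$.

Choose a relatively compact measurable set $\mathcal F\subset\tilde M$ projecting bijectively onto $W$. If $N$ has fibre $\Omega$, then $B_N$ acts on $\ell^2(\Omega;L^2(\mathcal F))$. By the Feynman–Kac formula, the kernel of $A^{-1}$ on $N$ is the periodization of its nonnegative kernel on $\tilde M$. Therefore
$$(B_N\xi)(i)=\sum_\gamma B_\gamma\xi(i\gamma),$$
where the operators $B_\gamma$ on $L^2(\mathcal F)$ are independent of $N$, have nonnegative kernels, and satisfy $B_{\gamma^{-1}}=B_\gamma^*$. By Rellich's theorem, each $B_\gamma$ is compact, and so is $B_M=\sum_\gamma B_\gamma$.

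The compact tails $T_l=\sum_{|\gamma|>l}B_\gamma$ tend to zero in norm. Otherwise there would be unit vectors $f_l\ge0$ with $\langle T_lf_l,f_l\rangle\ge c>0$. By compactness and monotonicity of the kernels, a weak limit $f$ would satisfy $\langle T_lf,f\rangle\ge c$ for all $l$. This contradicts dominated convergence.

By Minkowski's inequality, the corresponding tail of any $B_N$ has norm at most $\|T_l\|$. Truncate the sum and compress the remaining $B_\gamma$ to a large finite-dimensional subspace. This gives a family $x$ as in Theorem 5 such that, extending $x_\Omega$ by zero,
$$\|B_N-x_\Omega\|\le\kappa/4\quad\text{for every covering }N.$$

If $\lambda^{\rm new}\le\lambda$, then (ii) gives $t^{\rm new}\ge1+3\kappa/4$. Apply Theorem 5 with $\varepsilon=\kappa/4$. Outside an event of probability $O(n^{-K})$, some $H$ in its finite list fixes a point and has $t(H)\ge1+\kappa/2$. Every such $H$ has $\|B_{M_H}\|>1$, so $\lambda_0(M_H)<\lambda'$ by (i). Keep only these subgroups in the list. ∎

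**Proof of Theorem 3.** Let $H$ be finitely generated with $\lambda_0(M_H)<\Lambda_{j-1}$, and let $Z_H$ be its number of fixed points. Take a wedge of loops spelling generators of $H$.

For $t=1,2$, the moment $\mathbb EZ_H^t$ is a finite sum of terms $E_n(Y)$, over the possible images $Y$ of $t$ copies of this wedge. The group $H'$ of each component of $Y$ contains a conjugate of $H$. So $\lambda_0(M_{H'})<\Lambda_{j-1}$, which forces $\chi(H')\le-j$. By (T2),
$$\mathbb EZ_H=O(n^{-j}),\qquad\mathbb EZ_H^2=O(n^{-j}).\tag{9}$$

For the upper bound, choose $\lambda'$ with $\lambda<\lambda'<\min(\Lambda_{j-1},\lambda_{\rm ess}(M))$. Apply Theorem 2(b) with $K=j$, and apply (9) to each $H\in\mathcal H$.

For the lower bound, choose $H$ with $\chi(H)\ge-j$ and $\lambda_0(M_H)<\lambda$. The image of its wedge in the Schreier graph of $H\backslash\Gamma$ has group $H$. So (T2) gives $\mathbb EZ_H\ge cn^{-j}$, and
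$$\mathbb P(Z_H>0)\ge\frac{(\mathbb EZ_H)^2}{\mathbb EZ_H^2}\ge c'n^{-j}.$$
Now apply Theorem 2(a).

Finally, $|\mathrm{Hom}(\Gamma,S_n)|\asymp n!^{1-\chi(\Gamma)}$. A covering is therefore disconnected with probability at most
$$C\sum_{1\le k\le n/2}\binom nk^{\chi(\Gamma)}=O(n^{\chi(\Gamma)}).$$
This is negligible when $j<|\chi(\Gamma)|$. ∎

**Proof of Corollary 4.** (a) Each connected pointed covering has $(n-1)!$ labellings, so $u(n)/a(n)$ is the probability of instability among connected coverings.

Put $j_0=\lfloor|\chi(M)|/2\rfloor$. By [BM, Theorem E], a $\lambda_1$-eigenfunction has a nodal domain $U$ with $\chi(U)\ge-j_0$. Then $\Gamma_U$ is generated by at most $j_0+1$ elements, so $\chi(\Gamma_U)\ge-j_0$. Theorem 1 gives $\Lambda_{j_0}<\lambda_1(M)$.

Let $j\le j_0$ be least with $\Lambda_j<\lambda_1(M)$. If $j=0$, all coverings of large degree are unstable. Otherwise apply Theorem 3 to any $\lambda\in(\Lambda_j,\lambda_1(M))$. In the genus two case $\Lambda_1<\lambda_1(M)<\Lambda_0$, so Theorem 3 applies to $\lambda_1(M)$ itself.

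(b) Put $j=2g-3$ and let $\chi(H)\ge-j$. Then $H$ has infinite index. So $M_H$ is the hyperbolic plane, or consists of funnels and a convex core of area at most $2\pi j$.

On a funnel, with $r$ the distance to the core, the field $\tanh r\,\partial_r$ has divergence $1$ and norm less than $1$. Hence every compact smooth domain $D\subset M_H$ satisfies $|D|\le2\pi j+|\partial D|$.

If $|\partial D|<\ell$, all boundary curves bound discs, and these discs cover $D$. The hyperbolic isoperimetric inequality then gives $|D|\le|\partial D|$. In either case $|D|\le(1+2\pi j/\ell)|\partial D|$.

Cheeger's inequality gives $\Lambda_{2g-3}\ge\frac14(1+2\pi j/\ell)^{-2}$. Since $\Lambda_{2g-2}=0$, Theorem 3 applies. ∎
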